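# Proof of a first-order transition in the one-dimensional long-range contact process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the contact process with creation rate $1+a\ell^{-\sigma}$, where $\ell$ is the length of an empty island, can have a discontinuous transition in one dimension even for small $a$. Here we prove it. For every $a>0$ the stationary density jumps at the transition if $\sigma$ is small enough. For large $a$ it jumps for all $0<\sigma\le1$, including the marginal case. In both regimes the density relaxes rapidly at the transition point, and we derive the Glauber–Ising spreading laws $P_s\sim t^{-1/2}$, $N\sim1$ and $R^2\sim t$. For $\sigma>1$ we prove that such rapidly relaxing coexistence is impossible for any $a$.

## I. INTRODUCTION

Transitions into absorbing states are usually continuous in one dimension. The standard example is the contact process (CP) [1,2], whose stationary density vanishes at the critical point [3].

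Ginelli et al. [4] proposed that a long-range creation rate changes this picture. In their $\sigma$-CP, an empty island of length $\ell$ is invaded at a rate proportional to $1+a\ell^{-\sigma}$. Simulations at $a=2$ suggested a first-order transition for $\sigma<1$, with Glauber–Ising (GI) spreading exponents, which they attributed to unbiased diffusion of the cluster edges. Their data at $\sigma=1$ were inconclusive. Fiore and de Oliveira [5,6] found that the discontinuity persists for amplitudes as small as $a=0.01$ and under competition with short-range creation. For $a=5$ they reported it even at $\sigma=1.2$. These conclusions rest on simulations and mean-field approximations.

The rigorous results known to us concern other models. Reversible nearest-particle systems can have a density jump, which is read off from their explicit stationary measures (Ref. [2], Chap. VII). The $\sigma$-CP is not reversible. Durrett and Schinazi [7] and Andjel and Rolla [8] studied a CP with a modified rate at its two outermost particles, which leaves the bulk density unchanged. Durrett has recently treated short-range pair and triplet creation, with and without stirring [9]. The closest equilibrium analog is the discontinuity of one-dimensional $1/r^2$ percolation [10].

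Several questions thus remain. Is the jump seen for weak interactions a true asymptotic property? What happens at $\sigma=1$ and above it? Are the GI exponents exact?

Let $\rho(t)$ be the density starting from the full lattice, and $\rho$ its limit. We call the transition *strongly discontinuous* if, at the transition point itself,

$$\rho>0\qquad\text{and}\qquad \rho(t)-\rho=O(t^{-40}).\tag{1}$$

The exponent 40 is a convenience. Any coexistence with a finite relaxation time satisfies Eq. (1). We prove four statements.

(i) *For every $a>0$ there is $\sigma_0(a)>0$ such that the transition is strongly discontinuous for $0<\sigma\le\sigma_0(a)$.*

(ii) *There is $a_0$ such that it is strongly discontinuous for all $a\ge a_0$ and $0<\sigma\le1$. The jump tends to 1 as $a\to\infty$, uniformly in these $\sigma$.*

(iii) *For $\sigma>1$ it is not strongly discontinuous for any $a$.*

(iv) *At any strongly discontinuous transition, the survival probability, mean particle number and mean square spreading from one seed obey*

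$$P_s(t)\asymp t^{-1/2},\qquad N(t)\asymp1,\qquad R^2(t)\asymp t.\tag{2}$$

Here $\asymp$ means that the ratio stays between two positive constants at large $t$.

The mechanism is the following. At the transition a free edge does not recede on average. The edges of a finite island create particles faster than a free edge, so the island tends to close. We show that this tendency reproduces itself from each length scale to the next.

Section II defines the model, and Sec. III analyzes the motion of an edge. Section IV develops the renormalization, and Sec. V derives (i)–(iv). We conclude in Sec. VI.

## II. MODEL AND GRAPHICAL CONSTRUCTION

Each particle on $\mathbb Z$ dies at rate 1. Each end of an island of $\ell$ empty sites is filled by the adjacent particle at rate

$$b(\ell)=\lambda(1+a\ell^{-\sigma}).\tag{3}$$

The parameter $\alpha$ of Ref. [6] is $1/(2\lambda)$. The transition point is $\lambda_0=\inf\{\lambda:\rho>0\}$. For the ordinary CP we denote it by $\lambda_c$, and the density by $\rho_{\rm CP}$. It is known that $\lambda_c\le2$ and that $\rho_{\rm CP}\to1$ as $\lambda\to\infty$ [2].

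The proofs use general nonincreasing rates $b$ on $\{1,2,\dots,\infty\}$, and their truncations $b_\mu=\max(b,\mu)$.

All processes are built from the same Poisson marks [11]. Each site carries death marks at rate 1. Each oriented bond carries arrows with labels $z>0$, with intensity $dt\,dz$. An arrow from a particle into an island of length $\ell$ creates a particle if $z\le b(\ell)$. On a bounded time interval, the occupied sites without death marks split an infinite system into finite pieces, so the dynamics is well defined.

The configuration increases with the initial state, with $b$, with added arrows and with removed death marks. Two increasing events, or two decreasing events, are positively correlated (the Harris inequality [12]).

Let $Z^s_t$ be the process started from the full lattice at time $s$, and $Z=Z^0$. For a space-time box $\Lambda$, let $Z^\Lambda$ start full at the bottom of $\Lambda$, with all sites outside $\Lambda$ held occupied. It dominates any process that obeys the same rules in $\Lambda$, and it decreases when $\Lambda$ grows.

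An update involves only one island and its endpoints. Checking one mark at a time therefore gives two properties, which are familiar for the ordinary CP [13].

*Cutting.* A process that starts as the restriction of a process $\zeta$ to an interval or half-line remains the restriction of $\zeta$ to the span of its own particles. This also holds if it is *confined*, meaning that its particles outside a prescribed moving interval are erased. An unconfined right edge is a *walker* on $\zeta$. It steps right along arrows with $z\le b(\infty)$, and at a death mark it moves to the nearest particle of $\zeta$ on its left. Such walkers on the same $\zeta$ keep their order. A walker *launched* from $x$ starts at the nearest particle at or to the left of $x$. Left edges are described by the mirror rules.

*Screening.* An *occupied path* goes forward in time through occupied sites and changes site only along arrows. Suppose that $\eta\le\zeta$ obey the same rules in a box, and that two occupied paths of $\eta$ in the box leave a common point. Then $\eta=\zeta$ between the paths. Indeed, a site entering this region is occupied in both processes, and updates in its interior do not depend on the outside.

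Let $X_t$ be the right edge starting from $(-\infty,0]$, and $m(t)=\langle X_t\rangle$. *Refilling* all sites behind an edge bounds its later displacement from above by an independent copy of $X$ [13]. Also, $X_t$ depends on finitely many marks. Hence, when the rates decrease to a limit, $m(t)$ decreases to its limiting value.

For the rates (3), we claim that $m(t)<0$ for a single $t$ implies $\rho=0$. The inequality persists for $b_\mu$ with $\mu=b(\ell_0)$ and $\ell_0$ large. Refilling at multiples of $t$ and using the law of large numbers, we get $X_s\to-\infty$ for these rates. The two edges of an island move as free edges while its length exceeds $\ell_0$. So a long island, even with full surroundings, has a positive probability of growing to cover the line. By ergodicity in space, some island present at time 1 does so almost surely. Thus $\rho=0$ for $b_\mu$, and hence for $b$.

Letting $\lambda\downarrow\lambda_0$, and using $m(t)\le(\lambda-1)t$ and $\lambda_0\le\lambda_c$, we obtain

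$$m(t)\ge0\ \text{ for all $t$ at }\lambda_0,\qquad 1\le\lambda_0\le2.\tag{4}$$

## III. MOTION OF THE EDGE

In this section $\mu=b(\infty)\in[1,3]$, and only times up to a horizon $T\ge2$ are considered. We assume that, for all $s\ge0$ and $u\ge1$,

$$P\big[Z_t(0)\ne Z^s_t(0)\text{ for some }t\in[s+u,s+u+1]\big]\le C_0u^{-40},\tag{5}$$

$$P\big[Z_t\text{ is empty on }[-u,0]\text{ for some }t\in[s,s+1]\big]\le C_0u^{-40}.\tag{6}$$

By translation in time, these also hold with $Z^r$ in place of $Z$, for $0\le r\le s$. The positive constants $c,C$ below depend only on $C_0$, not on $T$ or $b$. We write $\|Y\|_p=\langle|Y|^p\rangle^{1/p}$. We allow $X$ to be a walker on $Z$ launched from the origin at any fixed time $s_0$, while $m$ always refers to $s_0=0$.

### A. Surroundings of the edge

Let $B(s,u)$ be the event that there is a *defect* at some $(x,t)$ with $|x-X_s|\le u^3$ and $s\le t\le s+4u$. A defect means either that $Z_t$ is empty on $[x-u,x]$, or that $t\ge s+u$ and $Z_t(x)\ne Z^s_t(x)$. We claim that

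$$P[B(s,u)]\le Cu^{-36}.\tag{7}$$

We may take $u$ large. For a deterministic window of this size, Eq. (7) is a union bound on Eqs. (5) and (6). The walker jumps at rate $1+\mu\le4$, so in a time $2u$ it makes at most $16u$ jumps, except with probability $e^{-cu}$.

Suppose first that $s\le s_0+2u$. By Eq. (6), except with probability $Cu^{-36}$, the launch offset and all jumps up to time $s$ have length at most $u+1$. Then $|X_s|\le u^3$, and a deterministic window suffices.

Otherwise put $r=s-2u$. Suppose that $B(r,2u)$ fails and that there are at most $16u$ jumps in $[r,s]$. Then $|X_s-X_r|\le u^3$, and $Z=Z^r$ at all points involved in $B(s,u)$. The event $B(s,u)$ thus requires a defect of the pair $(Z^r,Z^s)$ within distance $2u^3$ of $X_r$. This pair is independent of $X_r$, so

$$P[B(s,u)]\le P[B(s-2u,2u)]+Cu^{-36}.$$

Iterating until the first case applies proves Eq. (7).

It follows that the walker moves farther than $Cu^2$ in a time $u$ with probability at most $Cu^{-36}$. Therefore

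$$\Big\|\sup_{s\le t\le s+u}|X_t-X_s|\Big\|_5\le Cu^2\qquad(u\ge1).\tag{8}$$

### B. Cost of the holes behind the edge

Fix $t\le T$, and let $\langle\cdot\rangle_s$ be the average given the marks up to time $s$. Define

$$M_s=\langle X_t\rangle_s,\qquad h_s=X_s+m(t-s)-M_s.\tag{9}$$

Then $M$ is a martingale, and $h_s\ge0$ is the mean gain from refilling at time $s$. We show that

$$\|h_s\|_4\le C.\tag{10}$$

Take a large integer $k$ and $y\in\{0,2k\}$. At time $s$, launch a walker $X'$ on $Z$ from $X_s+y$, and a walker $Y$ on $Z^s$ from $X_s+y-k$. Put $t_n=\min(s+n,t)$, and let $\nu$ be the first $n\ge0$ with $Y_{t_n}>X'_{t_n}$. Then

$$P(\nu=n)\le C(n+k)^{-18}.\tag{11}$$

To see this, set $u=\max(n/2,\sqrt k/20)$. Suppose that $B(s,u)$ fails and that each walker jumps at most $32u$ times in $[s,s+4u]$. Each then stays within $66u^2$ of its launch point, and hence inside the window of $B(s,u)$. If $u=\sqrt k/20$, they cannot meet. If $u=n/2$, then $Z=Z^s$ in the window during $[t_{n-1},t_n]$, so their order is preserved in that interval. In both cases $\nu\ne n$, and Eq. (7) gives Eq. (11).

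If $\nu=\infty$, then $Y_t\le X'_t$. If $\nu=n$, we use $X'\ge X$ and refill behind $Y$ at time $t_n$. Since $\langle Y_t\rangle_s=X_s+y-k+m(t-s)$, this yields

$$\langle X'_t\rangle_s\ge X_s+y-k+m(t-s)-D,\tag{12}$$

where

$$D=\sum_{n\ge0}\big\langle(Y_{t_n}-X_{t_n}+h_{t_n})\,1_{\nu=n}\big\rangle_s\ge0.$$

Let $G(x)=\sup_s\langle(h_s-x)^+\rangle$. By Eq. (8), $\|(Y_{t_n}-X_{t_n})^+\|_2\le C(n+k)^2$. We apply the Cauchy–Schwarz inequality to this term and split $h_{t_n}$ at the value $(n+k)^2$. Equation (11) then gives

$$\langle D\rangle\le Ck^{-6}+\sum_{n\ge0}G\big((n+k)^2\big).\tag{13}$$

For $y=0$ we have $X'=X$, so Eq. (12) reads $h_s\le k+D$. Hence $G(k)$ is also bounded by the right side of Eq. (13).

Take a large constant $k_0$. The quantity $K=\sup_{k\ge k_0}k^4G(k)$ is finite, because Eq. (8) bounds $\|h_s\|_5$ by $CT^2$. Equation (13) gives $K\le C+K/2$. Thus $G(k)\le Ck^{-4}$ and $P(h_s>2k)\le Ck^{-5}$, which proves Eq. (10). We also obtain $\langle D\rangle\le Ck^{-6}$.

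### C. Fluctuations

Averaging Eq. (9) with $s_0=0$ gives

$$0\le m(s)+m(t-s)-m(t)\le C.\tag{14}$$

Put $v=m(T)/T$ and $d(s)=m(s)-vs$. Equation (14) implies $2|d(s)|\le|d(2s)|+C$ for $s\le T/2$, and $|d(s)|\le|d(T-s)|+C$ for $s\ge T/2$. Hence $\sup|d|\le3C$.

By Eqs. (8)–(10) and (14), the increments of $M$ over unit times are bounded in $\|\cdot\|_4$. Burkholder's inequality then bounds the maximal displacement of $M$ over $\theta$ unit steps by $C\sqrt\theta$ in this norm. The maximum of $h$ over these steps is at most $C\theta^{1/4}$ in the same norm, as is the largest oscillation of $X$ within a step. The launch offset is controlled by Eq. (6). Therefore

$$\Big\|\sup_{0\le s\le\theta}|X_{s_0+s}-vs|\Big\|_4\le C\sqrt\theta\qquad(\theta\ge1).\tag{15}$$

### D. Response to the creation rate

In the ordinary CP, a particle added at the edge raises the mean of its later position by at least 1 [13]. An averaged version holds for the two-rate model of Ref. [8]. Those proofs use rates that do not depend on the finite island lengths, so we need a substitute.

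Take $s_0=0$ and $t=T$. Let $\xi_s$ be the half-line configuration, and $\xi_s^{+j}$ the same configuration with $j$ consecutive particles appended at the edge. Let $\Phi(\xi)$ be the mean edge position at time $T$, starting from $\xi$ at time $s$. Put $g_s=\Phi(\xi_s^{+1})-\Phi(\xi_s)\ge0$. We claim that

$$\langle g_s\rangle\ge c\qquad(1\le s\le T).\tag{16}$$

The configuration $\xi_s^{+2k}$ contains the restriction of $Z_s$ to $(-\infty,X_s+2k]$. So Eq. (12) with $y=2k$ gives

$$\Phi(\xi_s^{+2k})-\Phi(\xi_s)\ge k-D.$$

Let $x=X_{s-1}$, and let $F$ be the event that the edge does not jump during $[s-1,s]$. Then $P(F)\ge e^{-4}$. For $0\le j<2k$, let $F_j$ be the event that this time interval has no death mark on $[x,x+2k]$ and exactly $j$ births at the edge. The $F_j$ are disjoint, with probabilities at least some $c_k>0$.

While $x$ stays occupied, the sites on its left are unaffected by those on its right. Thus $\xi_s$ given $F_j$ has the law of $\xi_s^{+j}$ given $F$. The sum over $j$ telescopes, and we find

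$$\langle g_s\rangle\ge c_k\big\langle\Phi(\xi_s^{+2k})-\Phi(\xi_s)\,\big|\,F\big\rangle\ge c_k\big(k-e^4\langle D\rangle\big).$$

A large fixed $k$ proves Eq. (16).

There are two consequences. First, $M$ jumps by $g_s$ at rate $\mu$, so

$$\mathrm{Var}\,X_T\ge\mu\int_0^T\langle g_s^2\rangle\,ds\ge cT.\tag{17}$$

Second, let $m_{\mu'}$ refer to the rates $b_{\mu'}$. Arrows leaving the edge to the right with labels in $(\mu,\mu+\epsilon]$ arrive at rate $\epsilon$, independently of $\xi$. Using only the first of them gives

$$m_{\mu+\epsilon}(T)-m_\mu(T)\ge\int_0^T\epsilon e^{-\epsilon s}\langle g_s\rangle\,ds.$$

The lower right derivative of the nondecreasing function $m_\mu(T)$ is therefore at least $cT$. If Eqs. (5) and (6) hold for all truncations between $\mu$ and $\mu'\le3$, then

$$m_{\mu'}(T)-m_\mu(T)\ge c(\mu'-\mu)T.\tag{18}$$

## IV. RENORMALIZATION

We now prove a criterion for coexistence.

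*For every $\lambda_1>\lambda_c$ there are $A$, $L_0$ and $C_0$ with the following property. Suppose that $\lambda=b(\infty)\in[1,2]$, that $m(t)\ge0$ for all $t$, and that for some $L\ge L_0$*

$$b(L)\ge\lambda_1,\qquad b(\ell)\ge\lambda+A/\ell\quad\text{for all }\ell\ge L.\tag{19}$$

*Then Eqs. (5) and (6) hold for every $T$, and $\rho\ge\rho_{\rm CP}(\lambda_1)-1/L$.*

Since $P[Z_{s+u}(0)\ne Z^s_{s+u}(0)]=\rho(u)-\rho(s+u)$, the conclusion implies Eq. (1) when $L_0$ is large. The constants are chosen in the order $C_0$, $A$, $L_0$. In this section $c,C$ depend only on $\lambda_1$. The use of edges to cross strips follows Refs. [14,15].

### A. Good cells

Put $n_j=100^j\lfloor L/7\rfloor$. At level $j$, tile space-time by translates of the cell $[0,n_j)\times[0,n_j^2)$. For a cell $Q$, let $Q^{(k)}$ be the box obtained by adding $k$ layers of cells on every side. Define a configuration $W_j$ by setting $W_j=Z^{Q^{(1)}}$ on each cell $Q$.

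Call $Q$ *good* if $Z^{Q^{(3)}}=Z^{Q^{(1)}}$ on $Q$, and this configuration has a particle in $Q$ at every time. Goodness depends only on the marks in $Q^{(3)}$.

If all cells meeting a box $\Lambda$ are good, together with their neighbors, then

$$Z^\Lambda\ge W_j\quad\text{on }\Lambda.\tag{20}$$

Indeed, let $Q$ meet $\Lambda$. Each of the nine cells $Q'\subset Q^{(1)}$ satisfies $Q'^{(1)}\subset Q^{(2)}\subset Q'^{(3)}$. By monotonicity, $W_j=Z^{Q^{(2)}}$ on all nine. The cells on both sides of $Q$ always contain particles, so the islands meeting $Q$ also agree. Hence $W_j$ obeys the dynamical rules throughout $\Lambda$, which gives Eq. (20).

Let $\beta_j$ be the supremum, over the rates $b_\mu$ with $\lambda\le\mu\le3$, of the probability that a level-$j$ cell is bad. We prove by induction that

$$\beta_j\le n_j^{-250}.\tag{21}$$

### B. The lowest level

Let $\chi$ be the stationary active CP built from the arrows with $z\le\lambda_1$. We use three known facts about this supercritical CP.

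- An interval of length $w$ is empty in $\chi$ with probability at most $Ce^{-cw}$ [2,14].
- Its edge satisfies $P(X_t<ct)\le Ce^{-ct}$ [2,14].
- Its mean lifetime on an initially full segment of length $w$ is at least $ce^{cw}$ [16]. By refilling at multiples of $t$, it dies there before time $t$ with probability at most $Cte^{-cw}$.

A *fork* is a pair of occupied paths of $\chi$ that leave a common point, stay in $[-2w,2w]\times[-\kappa w,t]$, and lie on opposite sides of $(-w,w)$ during $[0,t]$. For a suitable constant $\kappa$,

$$P(\text{no fork})\le C(1+t)e^{-cw}.\tag{22}$$

To prove this, we require the following, where a CP path is one that avoids death marks and uses arrows with $z\le\lambda_1$:

- two CP paths ("posts") spanning the whole time interval, one in $[-2w,-w]$ and one in $[w,2w]$;
- a CP path crossing $[-2w,2w]$ from left to right during the first half of $[-\kappa w,0]$;
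- crossings in both directions during the second half;
- a particle of $\chi$ in $(-w,w)$ at time $-\kappa w/2$.

The three facts bound the probability of failure as in Eq. (22). The ancestral line of the particle must meet a post or the first crossing. So at least one post is occupied from time $-\kappa w/2$ on. A later crossing joins it to the other post and completes the fork.

Islands in a level-0 box $Q^{(3)}$ have length at most $L$. By Eq. (19), $Z^{Q^{(3)}}\ge\chi$, and hence $W_0\ge\chi$. A fork centered on $Q$ with $w=0.6n_0$ lies in $Q^{(1)}$, and by screening it gives $Z^{Q^{(3)}}=Z^{Q^{(1)}}$ on $Q$. A fork with $w=n_0/5$ keeps a particle in $Q$. Thus $\beta_0\le Cn_0^2e^{-cn_0}$, which proves Eq. (21) for $j=0$.

### C. From good cells to fast relaxation

Assume Eq. (21) for $j\le J$, and put $T=4n_{J+1}^2$. We derive Eqs. (5) and (6) up to time $T$ for every $b_\mu$, with $C_0$ depending only on $\lambda_1$.

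We first show that each cell $Q$ of level $j\le J$ satisfies

$$P\big[Q\text{ is good and }Z\ge W_j\text{ on }Q\text{ for }0\le t\le T\big]\ge1-n_j^{-240}.\tag{23}$$

For $j=J$, take a box $\Lambda$ of half-width $n_J^4$ centered on $Q$, with time interval $[0,T]$. The condition for Eq. (20) involves $Cn_J^3$ cells. When they are all good, the islands of $Z^\Lambda$ are shorter than $2n_J$.

The initially full process confined to $\Lambda$ is a cut of $Z^\Lambda$ and lies below $Z$. Except with probability $Ce^{-cT}$, each of its edges suffers at most $2T$ deaths. Each edge then recedes by at most $4Tn_J<n_J^4/2$. So $Z\ge W_J$ on $Q$, except with probability $Cn_J^{-247}$.

For $j\le i<J$, let $Q'$ be the level-$(i+1)$ cell containing $Q$. Equation (20) applied to $Q'^{(1)}$ gives $W_{i+1}\ge W_i$ on $Q'$, except with probability $C\beta_i$. Summing these errors proves Eq. (23).

For Eq. (5) we may assume $u\le T$, and there are two cases.

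- If $u\ge2n_0^2$, take the largest $j\le J$ with $2n_j^2\le u$. Then $u\le n_j^5$, and $Z^s\le W_j$ after time $s+u$. Equation (23) gives the bound $2n_j^{-240}\le u^{-40}$.
- If $u<2n_0^2$, use a fork with $w=u/\kappa$ in the time interval $[s,s+u+1]$. Its box meets at most $Cn_0$ cells of level 0. On them $Z\ge\chi$, except with probability $Cn_0^{-239}\le u^{-40}$. Screening gives the bound $Ce^{-cu}+u^{-40}$.

For Eq. (6) there are three cases.

- If $u<2n_0$, use a fork with $w=u/5$ inside $[-u,0]$, again with $Z\ge\chi$.
- If $2n_0\le u\le n_J^5$, take the largest $j\le J$ with $2n_j\le u$. The interval contains the width of a level-$j$ cell and $u\le n_j^5$, so Eq. (23) applies.
- If $u>n_J^5$, the interval contains at least $cu^{1/5}$ disjoint translates of the width of $\Lambda$. Their confined processes are independent, and each survives to time $T$ with probability at least $1/2$. The bound is $2^{-cu^{1/5}}$.

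All these bounds are independent of $A$, $L$ and $J$, which fixes $C_0$.

### D. The next level

Write $n=n_{J+1}$ and $\mu=\lambda+A/(7n)$. For large $L_0$ we have $\mu\le\min[3,b(7n)]$. Section III now applies to $b_\mu$. Equation (18) and $m(T)\ge0$ give

$$v=m_\mu(T)/T\ge cA/n.\tag{24}$$

Consider a strip of duration $T$ and half-width $w=n/20$, around a curve $x(t)$ with speed at most $12/n$. Start the process with rates $b_\mu$ from the full cross section, and confine it to the strip. We claim that

$$P(\text{extinction in the strip})\le C/A.\tag{25}$$

For large $A$ we have $v\ge24/n$, and $\theta=w/(8v)$ satisfies $1\le\theta\le Cn^2/A\le T$. At each multiple of $\theta$, launch on $Z$ a right walker from $x(t)+w/2$ and a left walker from $x(t)-w/2$. Follow each for a time $\theta$.

By Eq. (15), all of them stay within $w/20$ of the lines of velocity $\pm v$, except with probability

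$$C(T/\theta)\,\theta^2/w^4\le C/A.$$

Relative to $x(t)$, these lines move outward by between $w/16$ and $3w/16$ in each period. So each walker stays in its own half of the strip and ends beyond the next launch point. By cutting, the confined process contains both current walkers at all times. This proves Eq. (25).

Survival depends only on the marks in the strip. Suppose the strip runs from the bottom of a level-$(J+1)$ box $Q^{(3)}$ and stays inside it. Islands in this box have length at most $7n$, and $\mu\le b(7n)$. So the confined process lies below $Z^{Q^{(3)}}$, whichever truncation defines the latter. The ancestry of a survivor is then an occupied path of $Z^{Q^{(3)}}$ along the strip.

Now let $Q=[0,n)\times[0,n^2)$. If all level-$J$ cells in or next to $Q^{(3)}$ are good, Eq. (20) gives

$$Z^{Q^{(3)}}\ge W_J\ge Z^{Q^{(1)}}\quad\text{on }Q,$$

and $Q$ is good. Thus a bad $Q$ requires a bad level-$J$ cell $q$, among a fixed number of candidates.

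For each candidate, $q^{(3)}$ has width $0.07n$ and duration $0.0007n^2$. Choose $y\in\{n/4,3n/4\}$ so that the vertical strips centered on $y+in$, $i\in\mathbb Z$, all miss $q^{(3)}$. Choose a time interval $I$, either $[-n^2,-2n^2/3]$ or $[-n^2/3,0]$, that also misses it.

Take four strips over the times $[-3n^2,n^2]$. Three are vertical and centered on $y-n$, $y$ and $y+n$. The fourth is centered on $y-2n$ before $I$, moves linearly during $I$, and is centered on $y+2n$ afterward.

If all four confined processes survive, $Q$ is good. The path near $y$ keeps a particle in $Q$. The fourth path joins the paths near $y\pm n$ inside $Q^{(1)}$ before time 0, so screening gives $Z^{Q^{(3)}}=Z^{Q^{(1)}}$ on $Q$.

The four strips miss $q^{(3)}$, so their survival is independent of whether $q$ is bad. Summing over $q$, we obtain

$$\beta_{J+1}\le(C/A)\,\beta_J.\tag{26}$$

Choosing $A\ge100^{250}C$ closes the induction. Equations (5) and (6) therefore hold for all $T$. Finally, Eq. (23) with $j=0$ and $W_0\ge\chi$ give $\rho\ge\rho_{\rm CP}(\lambda_1)-n_0^{-240}$. The criterion is proved.

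## V. RESULTS FOR THE $\sigma$-CP

### A. Strong and weak long-range interactions

By Eq. (4), only Eq. (19) remains to be checked at $\lambda_0$.

For $\sigma\le1$ we have $b(\ell)\ge\lambda_0+a/\ell$. Given $\lambda_1>\lambda_c$ and $L\ge L_0$, Eq. (19) holds as soon as $a\ge\max(A,\lambda_1L)$. Since $\lambda_1$ and $L$ can be arbitrarily large, the jump tends to 1 as $a\to\infty$. This proves (ii).

Now fix any $a>0$. For every $\sigma$, the half-line process lies below the two-rate model [7,8] with rate $\lambda(1+a)$ in finite islands and rate $\lambda$ at the edge. Let $\tilde m(t)$ be the mean edge position of that model.

When $\lambda(1+a)=\lambda_c$, the two-rate model is the critical CP with edge births suppressed at rate $\lambda_c-\lambda$. Suppress these births one at a time, in chronological order. Each suppression before time $t$ lowers the mean edge position by at least 1 [13], so

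$$\tilde m(t)\le m_{\rm CP}(t)-(\lambda_c-\lambda)t.\tag{27}$$

The critical CP has $m_{\rm CP}(t)/t\to0$ [2,14]. Hence $\tilde m(t)<0$ for some $t$, and this persists at some $\lambda'>\lambda_c/(1+a)$. (The corresponding shift of the survival threshold was proved in Ref. [8].) By Eq. (4), $\lambda_0>\lambda'$ for every $\sigma$.

Choose $\lambda_1$ strictly between $\lambda_c$ and $\lambda'(1+a)$, and then $L\ge\max[L_0,(A/a)^2]$. The second condition in Eq. (19) holds for all $\sigma\le1/2$. The first holds for all sufficiently small $\sigma$, because

$$b(L)\ge\lambda'(1+aL^{-\sigma})\to\lambda'(1+a)>\lambda_1\qquad(\sigma\to0).$$

This proves (i).

Using short-range creation with probability $p$, as in Ref. [6], replaces $a$ by $(1-p)a$. Statement (i) therefore covers every $p<1$.

### B. The edge at coexistence

In the rest of this section we assume only Eq. (1) at $\lambda_0$. Constants may now depend on $a$ and $\sigma$.

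We first recover Eqs. (5) and (6) for all $T$. A discrepancy at the origin persists for a unit time with probability at least $e^{-1-2b(1)}$. So the probability in Eq. (5) is at most $C[\rho(u)-\rho]$.

Next, condition on $[-u,0]$ being empty at some time in $[s,s+1]$. Particles invade it at a bounded rate. For small $c$, its midpoint is still empty in $Z$ at time $s+1+cu$, with probability tending to 1 as $u\to\infty$. In $Z^{s+1}$ the midpoint is then occupied with probability at least $\rho$. For large $u$, the probability in Eq. (6) is thus at most $2[\rho(cu)-\rho]/\rho$.

Equation (14) now holds at all times. Hence $v=\lim m(t)/t\ge0$ exists, $0\le m(t)-vt\le C$, and Eq. (15) holds with this $v$. We show that $v=0$.

Suppose that $v>0$. Take $n$ large, $t_0=2n/v$ and $I_x=[x-n,x+n]$. Start a process from the full interval $I_x$ at time $t-t_0$, confined to $[x-4n,x+4n]$. Let $V(x,t)$ be its restriction to $I_x$ at time $t$. Call $(x,t)$ *open* if $V(x,t)$ is nonempty and the process restarted from it, with the same confinement, contains both sets $V(x\pm n,t+t_0)$ at time $t+t_0$.

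The probability of being open tends to 1 as $n\to\infty$. Indeed, by Eq. (15), walkers on $Z^{t-t_0}$ launched from the ends of $I_x$ move outward by $2n+o(n)$ in a time $t_0$, with high probability. By cutting, $V(x,t)$ is then the restriction of $Z^{t-t_0}_t$ to $I_x$, which is nonempty by Eq. (6). Likewise, the restarted process ends equal to $Z^{t-t_0}_{t+t_0}$ on $[x-2n,x+2n]$. By Eq. (5), this agrees there with $Z^t_{t+t_0}$, which contains both target sets.

On the lattice $(in,kt_0)$ with $i+k$ even and $k\ge1$, these events have a range of dependence that does not grow with $n$. Their probability is continuous in $\lambda$. When it is close enough to 1, each lattice point is joined to the first row by an open oriented path, with probability bounded away from zero [15,17]. Along such a path $Z$ contains the nonempty sets $V$. This gives $\rho>0$ for some $\lambda<\lambda_0$, a contradiction.

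Thus $v=0$, and Eqs. (15) and (17) give, for $t\ge2$,

$$0\le m(t)\le C,\qquad \mathrm{Var}\,X_t\ge ct,\qquad \Big\|\sup_{s\le t}|X_s|\Big\|_4\le C\sqrt t.\tag{28}$$

This is the unbiased diffusion proposed in Ref. [4].

### C. The case $\sigma>1$

We show that Eq. (28) contradicts Eq. (6) when $\sigma>1$. Choose $\gamma$ with $\max[1/4,1/(2\sigma)]<\gamma<1/2$.

For large $u$, bound $X$ from above on $[0,2u]$ by refilling at multiples of $u^{2/3}$. The resulting increments are independent and identically distributed. By Eq. (28), their total mean is $O(u^{1/3})$, and the largest excursion within a period is $O(u^{5/12})$ in $\|\cdot\|_4$. Their total variance is of order $u$, and their fourth moments satisfy Lyapunov's condition.

The bounding process, normalized by its standard deviation at time $u$, therefore converges to Brownian motion. By the arcsine law, Brownian motion is negative throughout $[1,2]$ with probability $1/4$. For large $u$ we thus have

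$$P\big[X_s\le-s^\gamma\text{ for all }s\in[u,2u]\big]\ge1/5.$$

Applying the Harris inequality to dyadic intervals gives, for some fixed integer $k$,

$$P\big[X_s\le k-s^\gamma\text{ for all }s\le t\big]\ge ct^{-\log_25}\ge ct^{-5/2}.\tag{29}$$

Start with exactly the sites $|x|\le k$ empty. Let $E$ be the event that the particles bounding this island stay at distance at least $1+s^\gamma$ from the origin for all $s\le t$. Let $P_0$ be the law under which the two sides evolve as independent half-lines. Equation (29) gives $P_0(E)\ge ct^{-5}$.

The true law $P$ differs from $P_0$ only in the two birth rates into the island. These are $b(\ell_s)$ instead of $\lambda$, where $\ell_s$ is its length. Stop both dynamics when the condition defining $E$ first fails, and let $\mathcal L=dP_0/dP$.

The likelihood formula for jump processes shows that $\mathcal L^2$ is the likelihood ratio for the two rates $\lambda^2/b(\ell_s)$, multiplied by

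$$\exp\left(2\int\frac{[b(\ell_s)-\lambda]^2}{b(\ell_s)}\,ds\right)\le\exp\left(C\int_0^\infty\frac{ds}{(1+s^\gamma)^{2\sigma}}\right).\tag{30}$$

The last integral is finite because $2\sigma\gamma>1$. Hence $\langle\mathcal L^2\rangle\le C$, and the Cauchy–Schwarz inequality gives

$$P(E)\ge P_0(E)^2/C\ge ct^{-10}.$$

The interval $[-k,k]$ is empty in $Z_1$ with positive probability. By monotonicity, $Z_{t+1}$ is then empty on $[-t^\gamma,0]$ with probability at least $ct^{-10}$. Equation (6) bounds the same probability by $Ct^{-40\gamma}$, and $40\gamma>10$. This contradiction proves (iii).

### D. Spreading exponents

Start from the occupied interval $[-k,k]$. Let $X^+$ and $X^-$ be the right and left walkers on $Z$ launched from $\pm k$, and put $\Delta_t=X_t^+-X_t^-$. By cutting, the cluster is the restriction of $Z_t$ to $[X_t^-,X_t^+]$ until its extinction time $\tau$. At that time $\Delta$ jumps from zero to a negative value. Write $p(t)=P(\tau>t)$.

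The moment bounds (28) imply $P(X_t\ge c\sqrt t)\ge c$. Survival, the events $\pm X_t^\pm\ge c\sqrt t$ and the event $Z_t(x)=1$ are all increasing. For $t\ge2$ the Harris inequality therefore gives

$$\langle\Delta_t1_{\tau>t}\rangle\ge c\sqrt t\,p(t),\tag{31}$$

$$P(x\text{ is in the cluster at time }t)\ge c\,p(t)\qquad(|x|\le c\sqrt t).\tag{32}$$

The constants do not depend on $k\ge0$.

Fix an integer $t$ and put $S=\max_{1\le n\le t}\sqrt n\,p(n)$. Stop the difference of the martingales (9) for the two edges at $\min(t,\lceil\tau\rceil)$. Since $m$ is bounded,

$$\big|\langle\Delta_t1_{\tau>t}\rangle-2k\big|\le C+\langle H_{\lceil\tau\rceil}1_{\tau\le t}\rangle.$$

Here $H_n$ is the sum of $h_n$ for both edges and the oscillation of $\Delta$ on $[n-1,n]$. Equations (8) and (10) give $\|H_n\|_4\le C$.

By Hölder's inequality, the range $2^j<\tau\le2^{j+1}$ contributes at most

$$C2^{j/4}p(2^j)^{3/4}\le CS^{3/4}2^{-j/8}.$$

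Summing over $j$, we find

$$\big|\langle\Delta_t1_{\tau>t}\rangle-2k\big|\le C+CS^{3/4}.\tag{33}$$

Applying Eqs. (31) and (33) at all integer times up to $t$ gives $cS\le2k+C+CS^{3/4}$. Hence $S\le C(k+1)$. We now fix $k$ so large that the right side of Eq. (33) is at most $k$. Then

$$p(t)\le Ct^{-1/2},\qquad\langle\Delta_t1_{\tau>t}\rangle\ge k.\tag{34}$$

Let $U_t$ be the largest $|x|$ in the cluster, with $U_t=0$ after extinction. Refilling at time $t/2$ and using Eq. (28), we get

$$\|U_t\|_3\le\|U_{t/2}\|_3+C\sqrt t\,p(t/2)^{1/3}.$$

Iteration yields $\|U_t\|_3\le Ct^{1/3}$. By Hölder's inequality, at integer times,

$$k\le2\langle U_t\rangle\le Ct^{1/3}p(t)^{2/3}.\tag{35}$$

Thus $p(t)\asymp t^{-1/2}$. A single seed lies below the interval $[-k,k]$ and fills it at time 1 with positive probability. So $P_s(t)\asymp t^{-1/2}$ as well.

For the occupation variables $\eta_x$ of the single-seed process, the bounds on $U_t$ and $p(t)$ give

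$$N(t)\le2\langle U_t\rangle+1\le C,\qquad \Big\langle\sum_xx^2\eta_x\Big\rangle\le2\langle U_t^3\rangle\le Ct.$$

Equation (32) with $k=0$ gives the matching lower bounds. Since $R^2=\langle\sum_xx^2\eta_x\rangle/N$, this proves (iv).

In particular, the mean population of surviving runs satisfies $N/P_s\asymp R$. The clusters are therefore compact, with fractal dimension 1.

## VI. CONCLUSION

We have proved that a long-range creation term of any positive amplitude makes the absorbing transition of the one-dimensional CP discontinuous, provided it decays slowly enough. This establishes the robustness observed numerically in Ref. [6], for all amplitudes and all degrees $p<1$ of short-range competition. The GI exponents used there to identify the transition are exact in this regime, with no logarithmic corrections.

For large amplitude, the transition is strongly discontinuous exactly when $\sigma\le1$. This settles the marginal case for large $a$. It also shows that the transition reported at $a=5$ and $\sigma=1.2$ cannot be a coexistence with a finite relaxation time.

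Some questions are left open. We have not evaluated $a_0$ or $\sigma_0(a)$, so the tricritical line at moderate amplitude is not located. For $\sigma>1$ we have not proved continuity, since a jump accompanied by slow relaxation is not excluded. The pair, triplet and pair-contact variants of Ref. [6] lack either monotonicity or the cutting property used here, and would require further arguments.
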